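\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Arithmetic Laplacians as logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borger and Buium on the differentials of arithmetic Laplacians. Up to a constant, the Laplacian is the logarithm of a single globally defined morphism. The proof uses no theory of $\delta$-characters, and it removes the hypothesis of ordinary reduction from the uniqueness statement.
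\end{abstract}

\maketitle

\section{Introduction}

The $p$-jet spaces of Buium \cite{char} are jet spaces in which Fermat quotients take the place of derivatives. Versions for a finite set of primes $\cP=\{p_1,\dots,p_d\}$ are due to Buium and Simanca \cite{laplace} and to Borger \cite{borger}. Let $G$ be the multiplicative group or an elliptic curve, with invariant differential $\omega$, and let $Y$ be the jet space, of suitable order, of an affine neighborhood of the origin. The arithmetic Laplacian of $G$, defined in \cite{laplace}, is a tuple $(f_1,\dots,f_d)$ in which $f_k$ is a formal function along the fiber of $Y$ at $p_k$. These fibers are disjoint. Borger and Buium proved that the forms $df_k$ nevertheless come from one $1$-form on $Y$, and they characterized that form \cite[Theorems 1.1, 6.3, 7.2]{BB}. We will prove their result in the following shape.

\begin{theorem}\label{intro}
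Let $N=p_1\cdots p_d$. There is a morphism $\Theta:Y\to G$, equal to the origin modulo $N$, such that $f_k=N^{-1}\log\Theta$ for every $k$. Hence each $df_k$ is the restriction of the global form $N^{-1}\Theta^*\omega$. This form is invariant and not exact. Up to scalars, it is the only invariant $1$-form on $Y$ with a primitive along each prime of $\cP$.
\end{theorem}

The precise statement is Theorem \ref{main}. It contains all four assertions of each of Theorems 6.3 and 7.2 of \cite{BB}. For elliptic curves the uniqueness is proved there under the assumption of ordinary reduction, which we do not need.

The argument in \cite{BB}, the only earlier one we know, is a deduction from three other bodies of results. The first is the construction of the order two $\delta$-character of an elliptic curve and the computation of its differential \cite[Theorem 7.22, Corollary 7.28]{book}, \cite[Theorem 1.10]{frob}. The second is the integrality and classification of $\delta_{\cP}$-characters \cite[Theorems 3.3, 3.4, 3.7, 3.8]{laplace}, which draws on work of Honda, Hill and Hazewinkel on formal groups. The third is the theory of conjugate derivations in \cite[Sections 4, 5]{BB}. None of these is used here. Two observations replace them.

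For existence, we apply to the universal point of $G$ the product of the characteristic polynomials of Frobenius at all primes of $\cP$. The result is $\Theta$. It vanishes modulo each $p_k$ because one factor kills it there, so one power series in $\Theta$ gives all the required primitives. For uniqueness, we note that the polynomials in the Frobenius lifts which bound the $p_k$-denominators of the formal logarithm form an ideal. The characteristic polynomial at $p_k$ lies in this ideal and is irreducible over $\bQ$, and a resultant shows that it is a generator.

Section 2 sets up coordinates on the jet spaces. Section 3 proves the two observations, and section 4 deduces the theorem. Apart from the foundations of jet spaces, the only results we quote are three textbook facts on elliptic curves over $\bF_p$.

\begin{remark}
For one prime, combining the Frobenius relation with the formal logarithm is not a new idea. It goes back to Honda \cite{honda}, as does the study of the operators in Frobenius that make a logarithm integral. The resulting formula for the $\delta$-character is Buium's \cite{frob}. Dogra and Saha \cite{DS} have recently recast $\delta$-characters in rigid analytic terms by means of the ghost maps; see also \cite[Section 5]{DP}. We therefore claim no novelty for the case $d=1$ of Proposition \ref{exist}. What we add is the use of one algebraic morphism for all primes and all sections, and the proof of Proposition \ref{ideal}. The short argument for non-exactness is the one in \cite{BB}.
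\end{remark}

\section{Arithmetic jet spaces: coordinates and primitives}

Let $\cP=\{p_1,\dots,p_d\}$ be a non-empty set of primes, let $N=p_1\cdots p_d$, and let $A_0$ be the ring of rational numbers with denominator prime to $N$. Multi-indices lie in $\bZ_{\geq0}^d$ and carry the product order; $j<r$ means $j\leq r$ and $j\neq r$. We write $e_k$ for the standard basis vectors, $e=\sum e_k$, and $\cP^r=\prod p_k^{r_k}$.

We treat two cases together. Each consists of a group $G$ over $A_0$, written additively, an invariant differential $\omega$, and an affine open set $X=\Spec A_0[T,W]/(F)$ of $G$.

\begin{itemize}
\item[(M)] $G=X=\bG_m=\Spec A_0[x,x^{-1}]$ and $\omega=dx/x$. Here $T=x-1$, $W=x^{-1}-1$ and $F=T+W+TW$.
\item[(E)] All $p_k\geq5$, $G$ is the elliptic curve $y^2=x^3+ax+b$ with $a,b\in A_0$ and $4a^3+27b^2\in A_0^\times$, and $\omega=dx/y$. The set $X$ is the complement of the zeros of $y$. Here $T=x/(2y)$, $W=1/y$ and $F=W-8T^3-2aTW^2-bW^3$.
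\end{itemize}

In both cases the origin $P$ is the point $T=W=0$, and $F_W(0,0)=1$. So $T$ is a formal parameter at $P$. The logarithm of $G$, normalized by $d\ell=\omega$, is
\[
\ell(T)=\sum_{j\geq1}\frac{b_j}{j}T^j,\qquad b_j\in A_0 .
\]
The coefficient $b_1$ is a unit: it is $1$ in case (M) and $-4$ in case (E).

We recall the jet spaces from \cite[Section 2]{laplace}. For a tuple of variables $z$, the polynomial rings $A_0[\delta^rz:r\leq n]$ come with $p_k$-derivations $\delta_k$, which raise $n$ by $e_k$. Here $\delta^r=\delta_1^{r_1}\circ\cdots\circ\delta_d^{r_d}$. The maps $\phi_k(g)=g^{p_k}+p_k\delta_kg$ are commuting $A_0$-algebra homomorphisms, and they preserve the ideal of polynomials without constant term. We put $\phi^r=\prod\phi_k^{r_k}$. The jet space of order $n$ of $Z=\Spec A_0[z]/(g)$ is
\[
\cJ^n(Z)=\Spec A_0[\delta^rz:r\leq n]/(\delta^rg:r\leq n).
\]
It is functorial in $Z$, and the $\phi_k$ pass to these quotients. We write $\cJ^n(X)=\Spec A^n$ and suppress the transition maps $A^n\to A^{n'}$. The canonical lift $P^n$ of $P$ is the point where all $\delta^rT$ and $\delta^rW$ vanish.

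\begin{lemma}\label{tri}
For each $r$ there is an integer polynomial $H_r$, without constant or linear terms, such that for all $g$
\begin{equation}\label{eq:tri}
\phi^rg=\cP^r\delta^rg+H_r(\delta^jg:j<r).
\end{equation}
\end{lemma}

\begin{proof}
Take $H_0=0$. For $r\neq0$, let $k$ be the first index with $r_k>0$. Apply $\phi_k$ to the formula for $r-e_k$, and use $\phi_k\delta^jg=(\delta^jg)^{p_k}+p_k\delta^{j+e_k}g$ for $j\leq r-e_k$.
\end{proof}

Over $\bQ$ we may therefore replace the variables $\delta^rz$ by $\phi^rz$, and the relations $\delta^rg$ by $\phi^rg$. Thus the maps $\phi^r$ give an isomorphism
\begin{equation}\label{eq:prod}
\cJ^n(Z)_\bQ\simeq\prod_{r\leq n}Z_\bQ .
\end{equation}

\begin{lemma}\label{geom}
The scheme $\cJ^n(X)$ is smooth over $A_0$ with irreducible fibers. The completion of $A^n$ along $P^n$ is $A_0[[\delta^rT:r\leq n]]$.
\end{lemma}

\begin{proof}
Adjoin the variables $U=\delta^rT$, $V=\delta^rW$ and the relation $\delta^rF$ one index at a time, in a linear order refining the product order. Let $B$ be the ring obtained before step $r$; by induction it is smooth over $A_0$. Put $m=\cP^r$. By \eqref{eq:tri}, applied to $T$, $W$ and $F$, there are $\alpha,\beta\in B$ vanishing at the origin with
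\[
m\,\delta^rF=F(\alpha+mU,\beta+mV)\quad\text{in }B[U,V].
\]
Hence $F(\alpha,\beta)=m\gamma$ with $\gamma\in B$, and
\[
\delta^rF\equiv\gamma+F_T(\alpha,\beta)U+F_W(\alpha,\beta)V \pmod m .
\]
Over a geometric point of $\Spec B$ where $m\neq0$, the curve $\delta^rF=0$ is a copy of $X$. Where $m=0$, the point $(\alpha,\beta)$ lies on the smooth curve $X$, so $\delta^rF=0$ is a line. Each step is therefore smooth with geometrically irreducible fibers, which gives the first claim. At the origin $\partial(\delta^rF)/\partial V=F_W(0,0)=1$, so $V$ can be eliminated in the completion.
\end{proof}

In particular, forms on $\cJ^n(X)$ and on its completions have no $\bZ$-torsion. The terminology below is that of \cite{BB}.

\begin{definition}
Let $\eta$ be a $1$-form on $Y=\cJ^n(X)$, and let $I$ be either $(p_k)$ or the ideal of a point of $\cS=Y(A_0)$. An \emph{$I$-adic primitive} of $\eta$ is an element $g$ of the $I$-adic completion of $A^n$ with $dg=\eta$. For $I=(p_k)$ or $I=P^n$, it is \emph{normalized} if $g(P^n)=0$. A \emph{$\cP$-adic primitive} is a tuple of $p_k$-adic primitives, one for each $k$. We call $\eta$ \emph{$\cP$-adically exact} if it has one, and \emph{$\cS$-adically exact} if it has a primitive along every point of $\cS$.

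Let $\mu$ be the group law and let $X^{(2)}=(X\times X)\cap\mu^{-1}(X)$. We call $\eta$ \emph{invariant} if $\mu^*\eta=\pr_1^*\eta+\pr_2^*\eta$ on $\cJ^n(X^{(2)})$.
\end{definition}

Jet spaces of smooth affine schemes are smooth \cite{borger}. We use this for $X^{(2)}$ only, to see that invariance can be tested over $\bQ$.

Let $c=\sum_{r\leq n}c_rt^r\in\bQ[t]=\bQ[t_1,\dots,t_d]$; we say that $c$ has degree $\leq n$. Put
\[
\omega_c=\sum_r c_r\,\phi^{r*}\omega\in\Omega_{A^n}\otimes\bQ,\qquad
\ell_c=\sum_r c_r\,\ell(\phi^rT)\in\bQ[[\delta^rT:r\leq n]].
\]

\begin{lemma}\label{forms}
\

1) A $1$-form on $\cJ^n(X)$ is invariant if and only if it equals $\omega_c$ for some $c$ of degree $\leq n$.

2) An element of the $p_k$-adic completion of $A^n$ is determined by its expansion in $\bZ_{p_k}[[\delta^rT:r\leq n]]$.

3) A normalized $p_k$-adic or $P^n$-adic primitive of $\omega_c$ has expansion $\ell_c$, and so is unique.
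\end{lemma}

\begin{proof}
1) Under \eqref{eq:prod} the forms $\phi^{r*}\omega$ become the forms $\pr_r^*\omega$. These are invariant and span the cotangent space at the origin. So it suffices to show that an invariant $\eta$ vanishing at the origin is zero. Evaluating the invariance identity at a geometric point $(q,0)$ on a tangent vector $(0,v)$ shows that $\eta$ kills the translate of $v$ to $q$. Hence $\eta=0$.

2) By Lemma \ref{geom}, $A^n/p_k$ is a Noetherian domain, so it embeds in its completion $\bF_{p_k}[[\delta^rT:r\leq n]]$. An element with zero expansion is therefore divisible by $p_k$, hence by every power of $p_k$.

3) The two series have the same differential and no constant term.
\end{proof}

\section{The Frobenius relation and the formal logarithm}

Define an integer $h$, a sign $\epsilon$ and polynomials $\chi_k$ by
\[
\begin{array}{llll}
\text{(M)}&h=1,&\epsilon=-1,&\chi_k(t_k)=p_k-t_k,\\[2pt]
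\text{(E)}&h=2,&\epsilon=1,&\chi_k(t_k)=p_k-a_{p_k}t_k+t_k^2,
\end{array}
\]
where $a_p=p+1-\#G(\bF_p)$. We need three facts.
\begin{itemize}
\item[(a)] The Frobenius endomorphism $\pi$ of $G\otimes\bF_{p_k}$ satisfies $\chi_k(\pi)=0$.
\item[(b)] The polynomial $\chi_k$ is irreducible over $\bQ$.
\item[(c)] Multiplication by $p_k$ on $G\otimes\bF_{p_k}$ is not constant.
\end{itemize}
They are obvious in case (M). In case (E) they are \cite[V.2.3.1]{silverman}, Hasse's bound $|a_p|<2\sqrt p$ \cite[V.1.1]{silverman}, and \cite[III.4.2]{silverman}.

Put $\chi=\epsilon\prod_k\chi_k(t_k)$ and $Y=\cJ^{he}(X)$. The ring maps $\phi_k$ induce commuting group homomorphisms $G(A^n)\to G(A^{n+e_k})$. Let $\xi\in G(A^0)$ be the inclusion of $X$ in $G$, and define
\begin{equation}\label{eq:theta}
\Theta=\chi(\phi_1,\dots,\phi_d)\,\xi\in G(A^{he}).
\end{equation}
This is a morphism $Y\to G$ with $\Theta(P^{he})=0$. Pull-back of $\omega$ is additive in the morphism, so $\Theta^*\omega=\omega_\chi$.

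\begin{lemma}\label{vanish}
We have $\Theta\equiv0\pmod N$.
\end{lemma}

\begin{proof}
Fix $k$ and write $\Theta=\chi_k(\phi_k)\Theta'$ with $\Theta'\in G(A^{he-he_k})$. Modulo $p_k$, the map $\phi_k$ raises functions to the power $p_k$, so it acts on points of $G$ as composition with $\pi$. By (a), $\Theta\equiv\chi_k(\pi)\circ\Theta'=0$ modulo $p_k$.
\end{proof}

It follows that $\Theta^*\omega$ vanishes modulo $N$. We obtain a $1$-form on the whole of $Y$,
\begin{equation}\label{eq:form}
\omega^{(he)}=N^{-1}\Theta^*\omega=\omega_{\chi/N}.
\end{equation}

\begin{proposition}\label{exist}
The form $\omega^{(he)}$ is $\cP$-adically exact and $\cS$-adically exact. Its normalized primitives, along each $p_k$ and along $P^{he}$, are all given by the formula $N^{-1}\ell(T\circ\Theta)$.
\end{proposition}

\begin{proof}
Since $v_p(j)\leq j-1$ and $j-v_p(j)\to\infty$ for every prime $p$, the series
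\[
\lambda(u)=N^{-1}\ell(Nu)=\sum_{j\geq1}b_j\frac{N^{j-1}}{j}\,u^j
\]
has coefficients in $A_0$, and they tend to zero $p_k$-adically for every $k$.

Let $Q\in Y(A_0)$ and put $\Theta_Q=\Theta-\Theta(Q)$. This morphism is zero modulo $N$ and zero along $Q$, and $\Theta_Q^*\omega=\Theta^*\omega$. The open set $\Theta_Q^{-1}(X)$ therefore contains the section $Q$ and the fibers at all the $p_k$. On it we have $T\circ\Theta_Q=Nu$ for a unique regular function $u$, and $u(Q)=0$.

Hence $\lambda(u)$ converges on the completion of $Y$ along each $p_k$, and on the completion along $Q$. On each of these $\Theta_Q$ factors through $\Spf A_0[[T]]$, where $\omega=\ell'(T)\,dT$. Thus
\[
N\omega^{(he)}=\Theta_Q^*\omega=\ell'(Nu)\,d(Nu)=N\,d\lambda(u),
\]
and $\lambda(u)$ is a primitive. For $Q=P^{he}$ we have $\Theta_Q=\Theta$, and $\lambda(u)$ is normalized.
\end{proof}

We turn to uniqueness. Fix $k$ and write $p=p_k$. Call a power series over $\bQ$ \emph{bounded} if its product with some power of $p$ has coefficients in $\bZ_p$.

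\begin{lemma}\label{unbounded}
The series $\ell$ is not bounded.
\end{lemma}

\begin{proof}
Otherwise some $g=p^i\ell$, with $i\in\bZ$, lies in $\bZ_p[[T]]$ and is non-zero modulo $p$. From $[p]^*\omega=p\omega$ we get $g([p](T))=p\,g(T)\equiv0\pmod p$. By (c), $[p](T)$ is non-zero modulo $p$. This is a contradiction, because over a field a composite of two non-zero series without constant term is non-zero.
\end{proof}

\begin{proposition}\label{ideal}
For $c\in\bQ[t]$, the series $\ell_c$ is bounded if and only if $\chi_k(t_k)$ divides $c$.
\end{proposition}

\begin{proof}
Let $I$ be the set of $c$ with $\ell_c$ bounded. We have $\ell_{t_lc}=\phi_l(\ell_c)$, and $\phi_l$ acts by substituting polynomials over $A_0$ without constant term. So $I$ is an ideal of $\bQ[t]$. It contains $\chi_k(t_k)$, by Proposition \ref{exist} for the set of primes $\{p\}$ and Lemma \ref{forms}.

Suppose that $c\in I$ is not divisible by $\chi_k(t_k)$. By (b), the resultant of $c$ and $\chi_k(t_k)$ with respect to $t_k$ is non-zero. It is an element $\rho=\sum\rho_rt^r$ of $I$ that does not involve $t_k$. Choose $s$ maximal with $\rho_s\neq0$, and in $\ell_\rho$ set all variables except $\delta^sT$ equal to zero. By \eqref{eq:tri}, what remains is
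\[
\rho_s\,\ell(\cP^s\delta^sT),
\]
so this series is bounded. But $s_k=0$, so $\cP^s$ is a $p$-adic unit, and we have contradicted Lemma \ref{unbounded}.
\end{proof}

\section{The multiplicative group and elliptic curves}

Written out, the form \eqref{eq:form} is
\[
\omega^{(e)}=-\prod_{k=1}^d\Big(1-\frac{\phi_k^*}{p_k}\Big)\omega,
\qquad
\omega^{(2e)}=\prod_{k=1}^d\Big(1-a_{p_k}\frac{\phi_k^*}{p_k}+p_k\Big(\frac{\phi_k^*}{p_k}\Big)^2\Big)\omega
\]
in cases (M) and (E) respectively. These are the forms so named in \cite{BB}.

Let $\psi_k$ be the normalized $p_k$-adic primitive of $\epsilon p_k^{-1}\chi_k(\phi_k^*)\omega$ on $\cJ^{he_k}(X)$. It exists by Proposition \ref{exist} for the set $\{p_k\}$, and it is unique by Lemma \ref{forms}. In case (M) it is $p_k^{-1}\log(\phi_k(x)/x^{p_k})$, the function $\psi^1_{p_k}$ of \cite{BB}. In case (E) it is the restriction to $X$ of the function $\psi^2_{p_k}$, which is specified in \cite{BB} by the same differential and the same normalization.

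The \emph{arithmetic Laplacian} is the tuple $(f_1,\dots,f_d)$, where
\begin{equation}\label{eq:lap}
f_k=\Big(\prod_{l\neq k}\frac{\chi_l(\phi_l)}{p_l}\Big)\psi_k
\end{equation}
lies in the $p_k$-adic completion of $A^{he}$. Its companion at the origin is the series
\begin{equation}\label{eq:lap0}
f_0=\epsilon\Big(\prod_{l=1}^d\frac{\chi_l(\phi_l)}{p_l}\Big)\ell(T)=\ell_{\chi/N}.
\end{equation}
In \cite{BB} the tuple is denoted $\psi^e_m$ or $\psi^{2e}_E$, and the series $\psi^e_{m,0}$ or $\psi^{2e}_{E,0}$. The normalization $d\ell=\omega$ is the one that assertion 3) below requires.

\begin{theorem}\label{main}
In both cases (M) and (E), the following hold on $Y=\cJ^{he}(X)$.

1) The form $\omega^{(he)}$ is invariant and closed.

2) It is not exact.

3) It is $\cP$-adically exact and $\cS$-adically exact. Its normalized $\cP$-adic primitive is $(f_1,\dots,f_d)$, and its normalized $P^{he}$-adic primitive is $f_0$; in particular $f_0$ has coefficients in $A_0$. Each of $f_0,f_1,\dots,f_d$ equals $N^{-1}\ell(T\circ\Theta)$.

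4) Every invariant, $\cP$-adically exact $1$-form on $Y$ is an $A_0$-multiple of $\omega^{(he)}$.
\end{theorem}

\begin{proof}
1) By \eqref{eq:form}, the form is invariant (Lemma \ref{forms}), and it is closed because $\omega$ is.

2) Embed $X_\bQ$ in the product \eqref{eq:prod} as the factor $r=0$, with the origin in the other factors. Since $\chi(0)=\epsilon N$, the form $\omega^{(he)}$ restricts to $\epsilon\omega$. This is not exact. In case (M) it has a non-zero residue, and in case (E) a primitive would be a non-constant rational function on $G_\bQ$ without poles.

3) Proposition \ref{exist} gives both kinds of exactness and the formula for the normalized primitives. By Lemma \ref{forms} these all have expansion $\ell_{\chi/N}=f_0$. The same lemma shows that $\psi_k$ has expansion $\epsilon p_k^{-1}\chi_k(\phi_k)\ell(T)$, so $f_k$ also has expansion $f_0$. Hence $f_k$ is the normalized $p_k$-adic primitive.

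4) By Lemma \ref{forms}, such a form is $\omega_c$ with $c$ of degree $\leq he$, and $\ell_c$ has coefficients in $\bZ_{p_k}$ for every $k$. By Proposition \ref{ideal}, each $\chi_k(t_k)$ divides $c$. These polynomials are pairwise coprime, so $\chi$ divides $c$. Comparing degrees gives $c=\nu\chi/N$ with $\nu\in\bQ$. By Lemma \ref{tri}, the linear part of $\phi^rT$ is $\cP^r\delta^rT$, so the coefficient of $T$ in $\ell_c$ is $\nu\epsilon b_1$. This coefficient lies in every $\bZ_{p_k}$ and $b_1$ is a unit. Therefore $\nu\in A_0$.
\end{proof}

\begin{remark}
For $G=\bG_m$ and $\cP=\{2,3\}$, the morphism \eqref{eq:theta} is the unit
\[
\Theta=\frac{\phi_1(x)^3\,\phi_2(x)^2}{x^6\,\phi_1\phi_2(x)}\equiv1\pmod 6 .
\]
The Laplacian consists of the $2$-adic and the $3$-adic sums of the series $\frac16\log\Theta$, and the global form is $\frac16\,d\Theta/\Theta$.
\end{remark}

\begin{remark}
The proof of 4) applies in any order $n$. It shows that an invariant, $\cP$-adically exact $1$-form on $\cJ^n(X)$ is $\omega_c$ with $c$ divisible by $\chi$. So there is no non-zero form of this kind unless $n\geq he$, whatever the reduction type of the curve.
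\end{remark}

\end{document}
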